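\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,esint,a4wide}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\conv}{conv}

\title[Singular kernels without scaling]{De Giorgi's theorem for singular nonlocal kernels without scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B65, 47G20, 35B53, 60G51}
\keywords{Nonlinear nonlocal equation; singular kernel; order zero; continuity; Liouville theorem}

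\begin{document}

\begin{abstract}
We study nonlocal equations of $p$-Laplace type with measurable coefficients whose kernel lies between two radial averages of an arbitrary symmetric L\'evy measure. The measure may be singular and arbitrarily anisotropic, and it need not have any order of differentiability. We prove that all bounded weak solutions with bounded right-hand side are continuous if and only if the measure has infinite mass outside every hyperplane. The modulus of continuity is a power of an intrinsic gauge, with constants independent of the measure, and a Liouville theorem follows. The proof uses a mollifier built from the kernel, after Ok and Song. A Morrey type estimate for subsolutions replaces the Sobolev embedding, which is false in this generality.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the interior continuity of solutions to
\begin{equation}\label{main}
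\LL u(x)\coloneqq \mathrm{P.V.}\int_{\R^n}|u(x)-u(x+z)|^{p-2}\big(u(x)-u(x+z)\big)\,\mu(x,dz)=f(x)\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open, $p\in(1,\infty)$ and $f$ is bounded. The kernel $\mu$ is symmetric and only measurable in $x$. It is controlled from above and below by radial averages of a fixed measure $\nu$, as described in Section~\ref{results}.

For $\mu(x,dz)=|z|^{-n-sp}dz$ with $s\in(0,1)$, the operator $\LL$ is the fractional $p$-Laplacian. If $\mu$ is merely comparable to this kernel, solutions are H\"older continuous, as in De Giorgi's theorem. See \cite{Kas,CCV} for $p=2$ and \cite{DKP,Coz} for all $p$. Later work has relaxed the comparability in two separate directions.

One direction keeps a positive order and gives up the density. Dyda and Kassmann \cite{DK} treated singular measures whose energy is comparable to a fractional one. Kernels on the coordinate axes, with a different power on each axis, were treated by Chaker and Kassmann \cite{CKa} and by Chaker and Kim \cite{CKi}. Recent results on kernels given by measures include \cite{BH,Sch}.

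The other direction keeps the density and relaxes the order. Ok and Song \cite{OS} considered isotropic kernels $\phi(|z|)|z|^{-n-p}$ whose order is bounded away from zero but may reach the top value; see also \cite{LT}. Kassmann and Mimica \cite{KM} found an intrinsic modulus of continuity for isotropic kernels of order zero, in nondivergence form. The closest result to ours is due to Jarohs, Kassmann and Weth \cite{JKW}. They proved that bounded weak solutions are continuous for a class of linear equations with weakly singular densities, which may be anisotropic.

These works leave open whether continuity survives when the order and the density are given up together. The difficulty is already present in the plane, for the kernel defined by
\begin{equation}\label{model}
\int F(z)\,\mu(x,dz)=\int_{\R}F(te_1)\,\frac{a(x,x+te_1)}{|t|^{1+sp}}\,dt+\int_{-1}^{1}F(te_2)\,\frac{a(x,x+te_2)}{|t|}\,dt,
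\end{equation}
with $a$ symmetric, measurable and between two positive constants. Its energy space is not contained in $L^q_{\rm loc}$ for any $q>p$, so the usual iterations do not start. (The same obstacle is pointed out in \cite{KSS} for a related parabolic problem.) Nor does a single jump spread mass over a set of positive measure, as it does for kernels of order zero with a density. For $p=2$ and constant coefficients, the corresponding question is the absolute continuity of a L\'evy process, which is classical \cite[Section~27]{Sat}. With variable coefficients, however, bounded solutions can be discontinuous even for kernels of positive order \cite{BBCK}.

We settle the question for every kernel that is spread out along the rays from the origin. No relation between different directions is required, and none between distant scales. To our knowledge, the result is new even for \eqref{model} with $p=2$.

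Our starting point is the proof of the Sobolev--Poincar\'e inequality in \cite{OS}. There a function is compared with its average against the kernel itself, weighted by $|z|^p$ and normalized by the truncated $p$-th moment. Telescoping then gives a potential estimate whose constant does not degenerate with the kernel. We use the same weight and normalization on an intrinsic convex body. Since the resulting mollifier can be singular, we convolve it with itself a bounded number of times. This gives a potential estimate and a Faber--Krahn inequality for all our kernels (Section~\ref{sec3}).

These inequalities carry no gain of integrability, and intrinsic balls of consecutive scales can have an arbitrarily large volume ratio. The main new step, Proposition~\ref{morrey}, shows that averages of subsolutions behave as if this ratio were bounded. To prove it we enlarge a convex body by randomly chosen jumps. The equation bounds the cost of each enlargement, and exchangeability shows that the $i$-th one costs only a factor $1+c/i$.

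Some other ingredients are borrowed. The Caccioppoli and logarithmic estimates are variants of those in \cite{DKP}. Measuring scales by jump intensity follows \cite{Pru,KM}, and repeating a short jump to make a long one is familiar from \cite{BBM}. The leave-one-out argument is the one used for leverage scores in \cite{Coh}, and overlaps of shifted jump laws are used in \cite{SW}.

\subsection{Assumptions and main results}\label{results}
Let $\nu$ be a Borel measure on $\R^n\setminus\{0\}$ such that
\begin{equation}\label{levy}
\nu(-A)=\nu(A),\qquad \int\min\{1,|z|^p\}\,\nu(dz)<\infty.
\end{equation}
Fix $L\ge2$ and define two radial averages $\nu_*\le\nu^*$ by
\[
\int F\,d\nu_*\coloneqq\iint_1^{1+1/L}F(sz)\,ds\,\nu(dz),\qquad
\int F\,d\nu^*\coloneqq\iint_0^{L}F(sz)\,ds\,\nu(dz).
\]
We assume that $\mu$ is a Borel kernel such that, for some $\Lambda\ge1$,
\begin{equation}\label{kernel}
\Lambda^{-1}\nu_*\le\mu(x,\cdot)\le\Lambda\nu^*\qquad\text{for all }x\in\R^n,
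\end{equation}
and that for all Borel functions $F\ge0$,
\begin{equation}\label{sym}
\iint F(x,x+z)\,\mu(x,dz)\,dx=\iint F(x+z,x)\,\mu(x,dz)\,dx.
\end{equation}
The condition that decides continuity is
\begin{equation}\label{nondeg}
\nu(\{z:\xi\cdot z\ne0\})=\infty\qquad\text{for every }\xi\ne0.
\end{equation}

Here are some kernels that satisfy \eqref{kernel}.
\begin{itemize}
\item[(i)] Let $m$ satisfy \eqref{levy} and $m(A)\le L'm(tA)$ for all $t\in[1/2,1]$ and all Borel sets $A$. Every kernel comparable to $m$ satisfies \eqref{kernel}, with $L=4$ and $\nu$ the image of $m$ under $z\mapsto z/2$. This covers all densities that are almost decreasing along rays, in particular those of \cite{OS}.
\item[(ii)] Example (i) also covers every measure $m$ of the form $k(\theta,r)\,dr\,\varsigma(d\theta)$ in polar coordinates, with $\varsigma$ an arbitrary measure on the sphere and $k$ nonincreasing in $r$. This includes \eqref{model} and, for $p=2$, the L\'evy measures of all symmetric stable and selfdecomposable laws.
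\item[(iii)] Lacunary densities $\sum_i c_i\one_{\{r_i<|z|<2r_i\}}$ are allowed, for any $c_i,r_i>0$ compatible with \eqref{levy}. Here $L=2$ and $\nu$ is carried by the spheres of radii $r_i$.
\end{itemize}

Let $\mathbb W(\Omega)$ be the set of $u\in L^\infty(\R^n)$ with $\int_{\Omega'}\int|u(x)-u(x+z)|^p\mu(x,dz)\,dx<\infty$ for all $\Omega'\Subset\Omega$. A test function is an element of $\mathbb W(\Omega)$ that vanishes outside a compact subset of $\Omega$. With $J(t)\coloneqq|t|^{p-2}t$, we write $\LL u\le f$ in $\Omega$ if $u\in\mathbb W(\Omega)$ and
\[
\mathcal E(u,\zeta)\coloneqq\frac12\iint J\big(u(x)-u(x+z)\big)\big(\zeta(x)-\zeta(x+z)\big)\,\mu(x,dz)\,dx\le\int f\zeta\,dx
\]
for all test functions $\zeta\ge0$. The inequality $\LL u\ge f$ is defined likewise, and a bounded weak solution is a function satisfying both.

The geometry of the equation is described by
\[
\Psi(\xi)\coloneqq\int\min\{1,|\xi\cdot z|^p\}\,\nu(dz),\qquad
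Q_\lambda\coloneqq\{z\in\R^n:|\xi\cdot z|\le1\text{ whenever }\Psi(\xi)\le\lambda\},
\]
for $\lambda>0$, and by the gauge $\varrho(h)\coloneqq\inf\{1/\lambda:h\in Q_\lambda\}$. Under \eqref{nondeg}, the intrinsic balls $Q_\lambda$ are convex neighborhoods of the origin that shrink to it as $\lambda\to\infty$. In particular, $\varrho(h)\to0$ as $h\to0$.

\begin{theorem}[Continuity]\label{thm.cont}
Assume \eqref{levy}--\eqref{sym}, and let $\Omega\ne\emptyset$ be open. Then \eqref{nondeg} holds if and only if, for every $f\in L^\infty(\Omega)$, every bounded weak solution to \eqref{main} has a representative that is continuous in $\Omega$.
\end{theorem}

\begin{theorem}[Intrinsic H\"older estimate]\label{thm.hol}
Assume \eqref{levy}--\eqref{nondeg}. There are $\alpha\in(0,1)$ and $c\ge1$, depending only on $n$, $p$, $\Lambda$ and $L$, with the following property. If $u$ is a bounded weak solution to \eqref{main} and $x_0+Q_\lambda\subset\Omega$, then
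\begin{equation}\label{holder}
\osc_{x_0+Q_{\lambda'}}u\le c\Big(\frac{\lambda}{\lambda'}\Big)^{\alpha}\left[\|u\|_{L^\infty(\R^n)}+\Big(\frac{\|f\|_{L^\infty(\Omega)}}{\lambda}\Big)^{1/(p-1)}\right]\qquad\text{for all }\lambda'\ge\lambda.
\end{equation}
Thus $u$ has local modulus of continuity $\varrho^\alpha$.
\end{theorem}

\begin{theorem}[Liouville property]\label{thm.liou}
Assume \eqref{levy}--\eqref{nondeg}. Every bounded weak solution to $\LL u=0$ in $\R^n$ is constant.
\end{theorem}

\begin{remark}
The constants in \eqref{holder} do not depend on $\nu$. For the kernels of \cite{OS}, $Q_\lambda$ is a Euclidean ball whose radius $r$ satisfies $\lambda\approx r^{-p}\int_0^r\phi(t)\,dt/t$, and we recover their H\"older estimate for bounded solutions. For \eqref{model} we have $\varrho(h)\le c(|h_1|^{sp}+|\log|h_2||^{-1})$ for small $h$. Solutions are then H\"older continuous in $x_1$ and have a logarithmic modulus in $x_2$.
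\end{remark}

\begin{remark}
We comment on the sharpness and the limits of the results.
\begin{itemize}
\item[(i)] The gauge $\varrho$ is the right one, up to the value of $\alpha$. Let $p=2$ and $\mu=\nu_*$. Given $h\ne0$, there is $\xi$ with $\xi\cdot h=1$ and $\Psi(\xi)\le2/\varrho(h)$. Then $u(x)=\cos(\xi\cdot x)$ satisfies $|\LL u|\le c/\varrho(h)$ and $u(0)-u(h)=1-\cos1$.
\item[(ii)] Some averaging in \eqref{kernel} is needed. For $n=1$ and $\mu=\sum_i(\delta_{1/i!}+\delta_{-1/i!})$, the functions $u_k(x)=\cos(2\pi k!\,x)$ are not equicontinuous, although $u_k$ and $\LL u_k$ are uniformly bounded. We do not characterize all L\'evy measures for which continuity holds, and we do not claim that \eqref{kernel} contains every kernel of \cite{JKW}.
\item[(iii)] Boundedness in $\R^n$ is part of our notion of solution. The Harnack inequality cannot be added to our conclusions, since it fails for stable kernels on the axes \cite{BC}.
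\end{itemize}
\end{remark}

Section~\ref{sec2} collects facts about convex bodies. Section~\ref{sec3} constructs the mollifier and proves the inequalities attached to it. Section~\ref{sec4} contains the energy estimates, the Morrey type estimate and a De Giorgi lemma. The three theorems are proved in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
The data are $n$, $p$, $\Lambda$ and $L$. The letter $c$ stands for positive constants that depend only on the data. We assume \eqref{levy}--\eqref{nondeg} until Section~\ref{last}.

All functions are taken to be Borel. By \eqref{kernel} and Fubini's theorem, changing a function on a null set does not affect $\mathcal E$. Oscillations and infima of solutions are essential ones. The class $\mathbb W(\Omega)$ contains the bounded Lipschitz functions and is stable under products and under composition with Lipschitz functions.

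A \emph{body} is a compact convex set $K=-K$ with nonempty interior. We write $h_K(\xi)\coloneqq\max_{z\in K}\xi\cdot z$ for its support function and $|z|_K\coloneqq\max\{\xi\cdot z:h_K(\xi)\le1\}$ for the norm with unit ball $K$. We will use Auerbach's lemma in the following form.

\begin{lemma}\label{auer}
Let $X\subset\R^n$ be compact, with linear span of dimension $d$. There are $x_1,\dots,x_d\in X$ such that each point of $X$ equals $\sum_l c_lx_l$ with $|c_l|\le1$.
\end{lemma}
\begin{proof}
Maximize $|\det(x_1,\dots,x_d)|$ in the span of $X$ and apply Cramer's rule.
\end{proof}

\subsection{Intrinsic balls}
\begin{lemma}
The sets $Q_\lambda$ are bodies and decrease with $\lambda$. For $\lambda>0$ and $t\ge1$,
\begin{gather}
tQ_{t^p\lambda}\subset Q_\lambda,\label{scale}\\
\int\min\{1,|z|_{Q_\lambda}^p\}\,d\nu\le n^p\lambda,\qquad\int\min\{1,|z|_{Q_\lambda}^p\}\,d\nu^*\le c\lambda,\label{upper}\\
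h_{Q_\lambda}(\xi)\ge1\ \Longrightarrow\ \Psi(\xi)\ge\lambda.\label{lower}
\end{gather}
\end{lemma}
\begin{proof}
The function $\Psi$ is even, continuous and nondecreasing along rays. It vanishes at $0$ and satisfies $\Psi(t\xi)\le t^p\Psi(\xi)$, which gives \eqref{scale}. By \eqref{nondeg}, $\Psi(t\theta)\to\infty$ as $t\to\infty$ for each unit vector $\theta$. By monotonicity and compactness this is uniform in $\theta$. Hence $X\coloneqq\{\Psi\le\lambda\}$ is a compact neighborhood of $0$, and its polar $Q_\lambda$ is a body.

Let $\xi_1,\dots,\xi_n\in X$ be given by Lemma~\ref{auer}. Then $|z|_{Q_\lambda}=\max_{\xi\in X}|\xi\cdot z|\le\sum_l|\xi_l\cdot z|$, so
\[
\min\{1,|z|_{Q_\lambda}^p\}\le n^{p-1}\sum_l\min\{1,|\xi_l\cdot z|^p\}.
\]
Integration gives the first bound in \eqref{upper}, and the second follows from it. Finally, if $\Psi(\xi)<\lambda$, then $t\xi\in X$ for some $t>1$, and so $h_{Q_\lambda}(\xi)\le1/t<1$.
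\end{proof}

By \eqref{scale}, $Q_\lambda$ shrinks to the origin as $\lambda\to\infty$ and exhausts $\R^n$ as $\lambda\to0$.

\subsection{Maximal averages}
For a bounded function $F\ge0$ and a body $K$, set
\[
M(F;K)\coloneqq\sup_{x\in\R^n}\fint_{x+K}F\,dy.
\]

\begin{lemma}\label{comp}
If $K\subset K'$, then $M(F;K)\le\frac{|K'|}{|K|}M(F;K')$. If $K\subset tK'$ with $t\ge1$, then $M(F;K')\le(2t)^nM(F;K)$.
\end{lemma}
\begin{proof}
The first claim is obvious. If $K\subset K'$, Fubini's theorem gives
\[
\int_{x+K'}F\le\int_{x+2K'}\Big(\fint_{y+K}F\Big)dy\le2^n|K'|\,M(F;K).
\]
This is the second claim for $t=1$. In general, use also $M(F;K')\le t^nM(F;tK')$.
\end{proof}

For $z\in\R^n$, let $K\oplus z$ be the body with support function $(h_K(\xi)^p+|\xi\cdot z|^p)^{1/p}$. This is Firey's $L^p$ sum \cite{Fir} of $K$ and the segment $[-z,z]$.

\begin{lemma}\label{firey}
Let $K$ be a body.
\begin{itemize}
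\item[(i)] We have $K\cup\{z,-z\}\subset K\oplus z\subset(1+|z|_K^p)^{1/p}K$ and $\min\{1,|z|_K^p\}\le2|z|_{K\oplus z}^p$.
\item[(ii)] The body $K'=K\oplus z_1\oplus\dots\oplus z_i$ does not depend on the order of the $z_j$, and $\sum_j|z_j|_{K'}^p\le n^p$.
\item[(iii)] For all $x,z\in\R^n$,
\[
\int_0^L\int_{x+2K}F(y+sz)\,dy\,ds\le c\,|K|\,M(F;K\oplus z).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) The inclusions follow by comparing support functions, since $|\xi\cdot z|\le|z|_Kh_K(\xi)$. Choosing $\xi$ with $h_K(\xi)=1$ and $\xi\cdot z=|z|_K$, we get $|z|_{K\oplus z}^p\ge|z|_K^p/(1+|z|_K^p)$.

(ii) We have $h_{K'}(\xi)^p=h_K(\xi)^p+\sum_j|\xi\cdot z_j|^p$. Let $\xi_1,\dots,\xi_n$ be given by Lemma~\ref{auer} for $X=\{h_{K'}\le1\}$. Then
\[
\sum_j|z_j|_{K'}^p\le n^{p-1}\sum_l\sum_j|\xi_l\cdot z_j|^p\le n^{p-1}\sum_lh_{K'}(\xi_l)^p\le n^p.
\]

(iii) Put $K'\coloneqq K\oplus z$ and $m\coloneqq\lfloor|z|_K\rfloor+1$. The left-hand side equals $\int F(y)\,b(y)\,dy$, where $b(y)$ is the measure of $\{s\in[0,L]:y-x-sz\in2K\}$. We have $b\le\min\{L,4/|z|_K\}\le c/m$, and $b$ vanishes outside $x+(2+L)K'$. By Lemma~\ref{comp}, the integral is at most $c\,m^{-1}|K'|\,M(F;K')$. Finally, $K'\subset K+[-z,z]$, and this set is covered by $m$ translates of $2K$. Hence $|K'|\le2^nm|K|$.
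\end{proof}

\section{Poincar\'e type inequalities}\label{sec3}

Fix $\lambda>0$ and put $k(z)\coloneqq\lceil1/|z|_{Q_\lambda}\rceil$. Then $1/k(z)\le\min\{1,|z|_{Q_\lambda}\}$, so by \eqref{upper} the measure
\begin{equation}\label{weight}
\frac{1}{n^p\lambda}\,k(z)^{-p}\,\nu(dz)
\end{equation}
has mass at most one. For the kernels of \cite{OS}, its restriction to $Q_\lambda$ is comparable to the normalized density $\phi(|z|)|z|^{-n}$ on which their mollifier is based.

Let $Z$ be a random vector whose law is the image of \eqref{weight} under $z\mapsto k(z)z$, with the missing mass placed at $0$. Let $Z_1,Z_2,\dots$ be copies of $Z$, and let $s_1,s_2,\dots$ be uniform on $[1,1+1/L]$, all independent. Our mollifiers at scale $\lambda$ are the laws of
\[
S_N\coloneqq s_1Z_1+\dots+s_NZ_N,\qquad S_0\coloneqq0.
\]

If $k(z)>1$, then $|k(z)z|_{Q_\lambda}<2$. Hence for every body $K\supset2Q_\lambda$,
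\begin{equation}\label{ident}
k(z)^{-p}\min\{1,|k(z)z|_K^p\}=\min\{1,|z|_K^p\},\qquad \nu(\{|z|_K>1\})=n^p\lambda\,\PP(|Z|_K>1).
\end{equation}
The first identity also holds with the seminorm $z\mapsto|\xi\cdot z|$ in place of $|\cdot|_K$, provided that $h_{Q_\lambda}(\xi)\le1/2$.

For a bounded function $v$ we define the one-sided energy density
\[
\DD v(y)\coloneqq\int\big(v(y)-v(y+z)\big)_+^p\,\nu_*(dz).
\]

\begin{theorem}[Potential estimate]\label{pot}
Let $N\ge1$, $x\in\R^n$, and let $U$ be a Borel set. Let $\mathcal A$ be the event that $x+S_i\in U$ for $0\le i<N$. Then
\begin{equation}\label{potloc}
\E\Big[\one_{\mathcal A}\int_{x+Q_\lambda}\big(v(y)-v(y+S_N)\big)_+^p\,dy\Big]\le\frac{LN^{p-1}}{\lambda}\sum_{i=0}^{N-1}\E\Big[\one_U(x+S_i)\int_{x+S_i+3Q_\lambda}\DD v\,dy\Big].
\end{equation}
Moreover,
\begin{equation}\label{potglob}
\E\int_{\R^n}\big(v(y)-v(y+S_N)\big)_+^p\,dy\le\frac{LN^p}{\lambda}\int_{\R^n}\DD v\,dy.
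\end{equation}
\end{theorem}
\begin{proof}
Let $k=k(z)$ and $s\in[1,1+1/L]$. For $0\le j<k$ we have $jsz\in2Q_\lambda$. Telescoping through the points $y+jsz$ and using H\"older's inequality, we get
\[
\int_{x+Q_\lambda}\big(v(y)-v(y+ksz)\big)_+^p\,dy\le k^p\int_{x+3Q_\lambda}\big(v(y)-v(y+sz)\big)_+^p\,dy.
\]
We integrate against $L\,ds$ and \eqref{weight}. The factor $k^p$ cancels, and we obtain
\begin{equation}\label{onestep}
\E\int_{x+Q_\lambda}\big(v(y)-v(y+S_1)\big)_+^p\,dy\le\frac{L}{\lambda}\int_{x+3Q_\lambda}\DD v\,dy.
\end{equation}
Next,
\[
\big(v(y)-v(y+S_N)\big)_+^p\le N^{p-1}\sum_{i=0}^{N-1}\big(v(y+S_i)-v(y+S_{i+1})\big)_+^p.
\]
In the $i$-th term we use $\one_{\mathcal A}\le\one_U(x+S_i)$, condition on $S_i$, and apply \eqref{onestep} at $x+S_i$. This proves \eqref{potloc}. The same argument with all integrals taken over $\R^n$ proves \eqref{potglob}.
\end{proof}

The next lemma shows that a bounded number of jumps spans an intrinsic ball, even one of a coarser scale.

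\begin{lemma}\label{sample}
For $T\ge1$ there are $N_0\in\mathbb N$ and $\sigma\in(0,1)$, depending only on $n$, $p$ and $T$, such that the event
\[
\mathcal G\coloneqq\big\{\conv\{\pm Z_1,\dots,\pm Z_{N_0}\}\supset\sigma Q_{\lambda/T}\big\}
\]
has probability at least $1/2$.
\end{lemma}
\begin{proof}
Put $2\beta\coloneqq(2n)^{-p}T^{-1}$ and $\sigma\coloneqq\beta^{1/p}/n$. Let $h_{Q_{\lambda/T}}(\xi)=1$. Then $h_{Q_\lambda}(\xi/2)\le1/2$, so \eqref{ident} and \eqref{lower} give
\[
\E\min\{1,|\xi\cdot Z|^p\}\ge\frac{\Psi(\xi/2)}{n^p\lambda}\ge\frac{\Psi(\xi)}{(2n)^p\lambda}\ge2\beta.
\]
Consequently,
\begin{equation}\label{slab}
\PP(|\xi\cdot Z|\ge n\sigma)\ge\beta.
\end{equation}

Let $C_N\coloneqq\conv\{\pm Z_1,\dots,\pm Z_N\}$. By Lemma~\ref{auer}, all but at most $n$ indices $i\le N+1$ satisfy $Z_i\in n\conv\{\pm Z_j:j\le N+1,\ j\ne i\}$. By exchangeability,
\[
\PP(Z_{N+1}\notin nC_N)\le\frac{n}{N+1}.
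\]
If $C_N\not\supset\sigma Q_{\lambda/T}$, there is $\xi$ with $h_{Q_{\lambda/T}}(\xi)=1$ and $h_{C_N}(\xi)<\sigma$. By \eqref{slab}, the conditional probability of $Z_{N+1}\notin nC_N$ is then at least $\beta$. Hence $\PP(C_N\not\supset\sigma Q_{\lambda/T})\le n/(\beta(N+1))$, and we take $N_0\coloneqq\lceil2n/\beta\rceil$.
\end{proof}

On $\mathcal G$, let $I$ be the first set of $n$ indices, in a fixed order, that maximizes $|\det(Z_i)_{i\in I}|$ among $Z_1,\dots,Z_{N_0}$. As in Lemma~\ref{auer}, the parallelepiped $\sum_{i\in I}[-Z_i,Z_i]$ contains $C_{N_0}$. Thus on $\mathcal G$, conditionally on all the $Z_i$ and on the $s_i$ with $i\notin I$,
\begin{equation}\label{unif}
S_{N_0}\text{ is uniform on a translate of the body }\ \Pi\coloneqq\frac1{2L}\sum_{i\in I}[-Z_i,Z_i]\supset\frac{\sigma}{2L}Q_{\lambda/T}.
\end{equation}

\begin{corollary}[Faber--Krahn inequality]\label{FK}
There is $\varepsilon_0\in(0,1)$, depending only on the data, such that for every bounded $g\ge0$ with $M(\one_{\{g>0\}};Q_\lambda)\le\varepsilon_0$,
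\[
\lambda\int g^p\,dy\le c\iint|g(y)-g(y+z)|^p\,\nu_*(dz)\,dy.
\]
\end{corollary}
\begin{proof}
Take $T=1$ and $\varepsilon_0\coloneqq\frac12(\sigma/4L)^n$. On $\mathcal G$, Lemma~\ref{comp} gives $M(\one_{\{g>0\}};\Pi)\le1/2$. By \eqref{unif}, $\PP(g(y+S_{N_0})=0)\ge1/4$ for every $y$. Hence $g(y)^p\le4\,\E(g(y)-g(y+S_{N_0}))_+^p$, and \eqref{potglob} applies.
\end{proof}

\begin{corollary}\label{overlap}
For $T\ge1$ there are $N\in\mathbb N$ and $\kappa\in(0,1)$, depending only on the data and $T$, with the following property. For every Borel set $A$, either $\PP(y+S_N\in A)\ge\kappa$ for all $y\in Q_{\lambda/T}$, or $\PP(y+S_N\notin A)\ge\kappa$ for all $y\in Q_{\lambda/T}$.
\end{corollary}
\begin{proof}
Let $h\in\frac{\sigma}{2L}Q_{\lambda/T}$. On $\mathcal G$ we have $h\in\Pi$, so $\frac12h+\frac12\Pi\subset\Pi\cap(h+\Pi)$. By \eqref{unif}, the laws of $S_{N_0}$ and $h+S_{N_0}$ dominate a common measure of mass at least $2^{-n-1}$.

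Now take $B$-fold convolutions, with $B\coloneqq\lceil4L/\sigma\rceil$, and put $N\coloneqq BN_0$. For all $y,y'\in Q_{\lambda/T}$, the choice $h=(y'-y)/B$ shows that the laws of $y+S_N$ and $y'+S_N$ dominate a common measure of mass at least $2\kappa\coloneqq2^{-(n+1)B}$. So the function $y\mapsto\PP(y+S_N\in A)$ oscillates by at most $1-2\kappa$ on $Q_{\lambda/T}$, and the claim follows.
\end{proof}

\section{Fundamental estimates}\label{sec4}

In this section, except for Lemma~\ref{log}, we fix $\tau>0$ and a function $u$ such that
\begin{equation}\label{sub}
u\le1\ \text{ in }\R^n,\qquad \LL u\le\tau\ \text{ in the interior of }2Q_\tau.
\end{equation}
One parameter $t\in[0,1/2]$ will record both the level and the domain:
\[
F_t\coloneqq(u-t)_+^p\,\one_{(2-2t)Q_\tau},\qquad A_t\coloneqq\{F_t>0\},\qquad M_t(K)\coloneqq M(F_t;K).
\]
All three are nonincreasing in $t$, and $M_t(K)\le1$.

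\begin{lemma}[Caccioppoli estimate]\label{cacc}
Let $0<\delta\le t\le1/2$ and $G\coloneqq F_{t-\delta}$. There is a function $g\ge0$ with $F_t\le g^p\le G$ such that, for every Lipschitz function $\varphi:\R^n\to[0,1]$,
\begin{multline*}
\iint|g(y)-g(y+z)|^p\varphi(y)^p\,\nu_*(dz)\,dy\\
\le c\iint G(y+z)\big(\varphi(y)-\varphi(y+z)\big)_+^p\,\nu^*(dz)\,dy+c\,\tau\delta^{1-2p}\,\Theta,
\end{multline*}
where $\Theta\coloneqq\sup_{z}\int G(y+z)\varphi(y)^p\,dy$.
\end{lemma}
\begin{proof}
Set
\[
D\coloneqq\delta Q_\tau,\qquad \chi(y)\coloneqq\min\big\{1,\delta^{-1}(2-2t+\delta-|y|_{Q_\tau})_+\big\},\qquad w\coloneqq(u-t)_+,\qquad g\coloneqq w\chi,
\]
and $\psi\coloneqq\varphi\chi$. Then $F_t\le g^p\le G$ and $|\chi(y)-\chi(y+z)|\le|z|_D$. By \eqref{upper},
\begin{equation}\label{costD}
\int\min\{1,|z|_D^p\}\,d\nu^*\le c\tau\delta^{-p}.
\end{equation}

We test \eqref{sub} with $w\psi^p$. Denote values at two points by the subscripts $1$ and $2$, labeled so that $u_1\ge u_2$. Then
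\[
J(u_1-u_2)(w_1\psi_1^p-w_2\psi_2^p)\ge(w_1-w_2)^{p-1}(w_1\psi_1^p-w_2\psi_2^p).
\]
Indeed, equality holds if $w_2>0$, and the last factor is nonnegative if $w_2=0$. If $\psi_1\ge\psi_2$, this factor is at least $(w_1-w_2)\psi_1^p$. Otherwise it is at least $(w_1-w_2)\psi_2^p-pw_1\psi_2^{p-1}(\psi_2-\psi_1)$. By Young's inequality, in both cases
\[
J(u_1-u_2)(w_1\psi_1^p-w_2\psi_2^p)\ge\tfrac12|w_1-w_2|^p\max\{\psi_1,\psi_2\}^p-c\,w_1^p(\psi_2-\psi_1)_+^p.
\]
We use this for jumps $z\in D$. For $z\notin D$ we use \eqref{sym} and the fact that $J(u(y)-u(y+z))\ge-1$ when $w(y)>0$. By \eqref{costD}, these jumps contribute at least $-c\tau\delta^{-p}\int w\psi^p$. With \eqref{kernel} and \eqref{sym}, we arrive at
\begin{multline}\label{cacc1}
\iint_D|w(y)-w(y+z)|^p\psi(y)^p\,\nu_*(dz)\,dy\\
\le c\iint_Dw(y+z)^p\big(\psi(y)-\psi(y+z)\big)_+^p\,\nu^*(dz)\,dy+c\tau\delta^{-p}\int w\psi^p\,dy.
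\end{multline}

Where $w\chi>0$ we have $G=(w+\delta)^p\ge\delta^{p-1}w$. So the last term in \eqref{cacc1} is at most $c\tau\delta^{1-2p}\Theta$. If $z\in D$ and $\chi(y)\ne\chi(y+z)$, then $y+z\in(2-2t+2\delta)Q_\tau$, and hence $w(y+z)^p\le G(y+z)$. By \eqref{costD},
\begin{equation}\label{cacc2}
\iint_Dw(y+z)^p\,|\chi(y)-\chi(y+z)|^p\varphi(y)^p\,\nu^*(dz)\,dy\le c\tau\delta^{-p}\Theta.
\end{equation}
Moreover,
\begin{align*}
\big(\psi(y)-\psi(y+z)\big)_+&\le\chi(y+z)\big(\varphi(y)-\varphi(y+z)\big)_++\varphi(y)|\chi(y)-\chi(y+z)|,\\
|g(y)-g(y+z)|&\le\chi(y)|w(y)-w(y+z)|+w(y+z)|\chi(y)-\chi(y+z)|.
\end{align*}
Together with \eqref{cacc1}, \eqref{cacc2} and $(w\chi)^p\le G$, these inequalities bound the part $z\in D$ of the left-hand side of the claim. For $z\notin D$, use $|g(y)-g(y+z)|^p\le G(y)+G(y+z)$ and \eqref{costD}.
\end{proof}

\begin{lemma}[Logarithmic estimate]\label{log}
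Let $\lambda,d>0$. Suppose that $u\ge0$ in $\R^n$ and that $\LL u\ge-\lambda d^{p-1}$ in an open set containing $x+4Q_\lambda$. Then $v\coloneqq-\log(u+d)$ satisfies
\[
\int_{x+3Q_\lambda}\DD v\,dy\le c\lambda|Q_\lambda|.
\]
\end{lemma}
\begin{proof}
Let $\varphi(y)\coloneqq\min\{1,(4-|y-x|_{Q_\lambda})_+\}$, and test with $\zeta\coloneqq\varphi^p(u+d)^{1-p}$. For two points with $\theta\coloneqq(u_2+d)/(u_1+d)>1$, we have
\[
J(u_1-u_2)(\zeta_1-\zeta_2)=-\varphi_1^p(\theta-1)^{p-1}(1-\theta^{1-p})+(\varphi_2^p-\varphi_1^p)(1-\theta^{-1})^{p-1}.
\]
We use the elementary bounds
\[
(\theta-1)^{p-1}(1-\theta^{1-p})\ge c^{-1}(\log\theta)^p,\qquad 1-\theta^{-1}\le\min\{1,\log\theta\},
\]
and $\varphi_2^p-\varphi_1^p\le c\varphi_1^{p-1}|\varphi_1-\varphi_2|+c|\varphi_1-\varphi_2|^p$. Since $\log\theta=v_1-v_2$, Young's inequality gives
\[
J(u_1-u_2)(\zeta_1-\zeta_2)\le-c^{-1}\varphi_1^p(v_1-v_2)^p+c|\varphi_1-\varphi_2|^p.
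\]
By \eqref{kernel} and \eqref{sym}, it follows that
\[
\int\varphi^p\,\DD v\,dy\le c\iint|\varphi(y)-\varphi(y+z)|^p\,\nu^*(dz)\,dy+c\lambda\int\varphi^p\,dy.
\]
For each $z$ we have $\int|\varphi(y)-\varphi(y+z)|^pdy\le c|Q_\lambda|\min\{1,|z|_{Q_\lambda}^p\}$, so \eqref{upper} finishes the proof.
\end{proof}

\subsection{A Morrey type estimate}
We return to \eqref{sub}. The following proposition would be trivial if $|Q_{\lambda/T}|/|Q_\lambda|$ were bounded. For \eqref{model} this ratio is unbounded when $T$ is large.

\begin{proposition}\label{morrey}
For $T\ge1$ there are $N\in\mathbb N$, $C\ge1$ and $\varepsilon_1>0$, depending only on the data and $T$, such that
\[
M_t(Q_\lambda)\le C\,M_{t-N\delta}(Q_{\lambda/T})+\tfrac14M_{t-N\delta}(Q_\lambda)
\]
whenever $0<N\delta\le t\le1/2$ and $\tau\delta^{1-2p}\le\varepsilon_1\lambda$.
\end{proposition}
\begin{proof}
Put $\varepsilon\coloneqq\tau\delta^{1-2p}/\lambda$, and let $Z,Z_1,Z_2,\dots$ be the random vectors of Section~\ref{sec3} at scale $\lambda$.

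\emph{Step 1: One enlargement.} We show that for every body $K\supset2Q_\lambda$ and every $t\in[\delta,1/2]$,
\begin{equation}\label{enl}
M_t(K)\le\E\Big[\big(1+c\,|Z|_{K\oplus Z}^p\big)M_{t-\delta}(K\oplus Z)\Big]+c\,\varepsilon M_{t-\delta}(K).
\end{equation}
Take $g$ and $G$ from Lemma~\ref{cacc}. Fix $x$ and let
\begin{equation}\label{cutoff}
\varphi(y)\coloneqq\min\{1,(2-|y-x|_K)_+\}.
\end{equation}
By Lemma~\ref{comp}, $\Theta\le c|K|M_{t-\delta}(K)$. For all $z$ and $s$,
\[
\int_{x+K}F_t\,dy\le2^p\int|g(y)-g(y+sz)|^p\varphi(y)^p\,dy+2^p\int_{x+2K}G(y+sz)\,dy.
\]
We integrate this over $s\in[1,1+1/L]$, and over $\{|z|_K>1\}$ with respect to $\nu$. The first term on the right is then bounded by Lemma~\ref{cacc}, in which
\[
\big(\varphi(y)-\varphi(y+sz)\big)_+^p\le L^p\min\{1,|z|_K^p\}\,\one_{x+2K}(y)\qquad\text{for }0\le s\le L.
\]
This gives
\begin{multline*}
\nu(\{|z|_K>1\})\int_{x+K}F_t\,dy\\
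\le c\int\min\{1,|z|_K^p\}\Big(\int_0^L\int_{x+2K}G(y+sz)\,dy\,ds\Big)\nu(dz)+c\,\varepsilon\lambda|K|M_{t-\delta}(K).
\end{multline*}
By Lemma~\ref{firey}(iii), the inner double integral is at most $c|K|M_{t-\delta}(K\oplus z)$. If $k(z)>1$, then both $K\oplus z$ and $K\oplus k(z)z$ lie between $K$ and $2K$. By Lemma~\ref{comp}, we may therefore replace $K\oplus z$ by $K\oplus k(z)z$ at the cost of a constant. Dividing by $n^p\lambda|K|$, using \eqref{ident} and taking the supremum over $x$, we get
\[
\PP(|Z|_K>1)\,M_t(K)\le c\,\E\big[\min\{1,|Z|_K^p\}M_{t-\delta}(K\oplus Z)\big]+c\,\varepsilon M_{t-\delta}(K).
\]
On the event $|Z|_K\le1$, Lemmas~\ref{comp} and \ref{firey}(i) give directly
\[
M_t(K)\le(1+|Z|_K^p)^{n/p}M_t(K\oplus Z)\le(1+c|Z|_K^p)M_{t-\delta}(K\oplus Z).
\]
We take the expectation over this event and add the previous display. Since $\min\{1,|Z|_K^p\}\le2|Z|^p_{K\oplus Z}$, this proves \eqref{enl}.

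\emph{Step 2: Repeated enlargements.} Let $N\in\mathbb N$ with $N\delta\le t$. Define
\[
K_0\coloneqq2Q_\lambda,\qquad K_{i+1}\coloneqq K_i\oplus Z_{i+1},\qquad a_i\coloneqq\E M_{t-i\delta}(K_i).
\]
The quantity $M_s(K_i)$ is a lower semicontinuous symmetric function of $Z_1,\dots,Z_i$. By exchangeability and Lemma~\ref{firey}(ii),
\[
\E\big[|Z_i|_{K_i}^pM_s(K_i)\big]=\frac1i\,\E\Big[\sum_{j\le i}|Z_j|_{K_i}^pM_s(K_i)\Big]\le\frac{n^p}{i}\,\E M_s(K_i).
\]
Also, $M_s(K_i)\le2^nM_s(Q_\lambda)$, because $K_i\supset Q_\lambda$. We apply \eqref{enl} to $K_i$ at level $t-i\delta$, conditionally on $Z_1,\dots,Z_i$. For a constant $c_1$ depending only on the data, this yields
\[
a_i\le\Big(1+\frac{c_1}{i+1}\Big)a_{i+1}+c\,\varepsilon M_{t-N\delta}(Q_\lambda)\qquad\text{for }0\le i<N.
\]
Since $\prod_{i=1}^N(1+c_1/i)\le(eN)^{c_1}$ and $M_t(Q_\lambda)\le2^na_0$, we conclude that
\begin{equation}\label{poly}
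M_t(Q_\lambda)\le cN^{c_1}\big(a_N+N\varepsilon M_{t-N\delta}(Q_\lambda)\big).
\end{equation}

\emph{Step 3: Choice of $N$.} Let $N=mN_0$, with $N_0$ and $\sigma$ from Lemma~\ref{sample}. The body $K_N$ contains $\pm Z_1,\dots,\pm Z_N$. Applying Lemma~\ref{sample} to $m$ independent blocks, we see that $K_N\supset\sigma Q_{\lambda/T}$ with probability at least $1-2^{-m}$. By Lemma~\ref{comp},
\[
a_N\le(2/\sigma)^nM_{t-N\delta}(Q_{\lambda/T})+2^{n-m}M_{t-N\delta}(Q_\lambda).
\]
Insert this in \eqref{poly}. The coefficient of $M_{t-N\delta}(Q_\lambda)$ is at most $c(mN_0)^{c_1}(2^{-m}+N\varepsilon)$. It does not exceed $1/4$ if we first choose $m$ large and then $\varepsilon_1$ small.
\end{proof}

\subsection{A De Giorgi lemma}
Small density at a fine scale forces decay at a coarser one. Below, $\varepsilon_0$ is the constant of Corollary~\ref{FK}.

\begin{lemma}\label{decay}
There is $T\ge1$, depending only on the data, with the following property. If $0<\delta\le t\le1/2$, $\tau\delta^{1-2p}\le\lambda/T$ and $M(\one_{A_{t-\delta}};Q_\lambda)\le\varepsilon_0$, then
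\[
M_t(Q_{\lambda/T})\le\tfrac12M_{t-\delta}(Q_{\lambda/T}).
\]
\end{lemma}
\begin{proof}
Let $K\coloneqq Q_{\lambda/T}$, let $\varphi$ be as in \eqref{cutoff}, and take $g$ and $G$ from Lemma~\ref{cacc}. Since $\{g\varphi>0\}\subset A_{t-\delta}$, Corollary~\ref{FK} applies to $g\varphi$. We have
\[
|(g\varphi)(y)-(g\varphi)(y+z)|\le\varphi(y)|g(y)-g(y+z)|+g(y+z)|\varphi(y)-\varphi(y+z)|.
\]
Hence Lemma~\ref{cacc} gives
\[
\lambda\int_{x+K}F_t\,dy\le c\iint G(y+z)|\varphi(y)-\varphi(y+z)|^p\,\nu^*(dz)\,dy+c\,\frac{\lambda}{T}\,|K|M_{t-\delta}(K).
\]
For fixed $z$, the integrand is at most $\min\{1,|z|_K^p\}\,G(y+z)$, and it vanishes outside two translates of $2K$. By Lemma~\ref{comp} and \eqref{upper}, the double integral is at most $c(\lambda/T)|K|M_{t-\delta}(K)$. Thus $M_t(K)\le cT^{-1}M_{t-\delta}(K)$, and we choose $T$ large.
\end{proof}

\begin{proposition}\label{degiorgi}
There is $H\ge1$, depending only on the data, such that if $u$ satisfies \eqref{sub} and
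\[
\big|\{u>0\}\cap2Q_\tau\cap(x+Q_{H\tau})\big|\le\varepsilon_0|Q_{H\tau}|\qquad\text{for all }x\in\R^n,
\]
then $u\le1/2$ a.e.\ in $Q_\tau$.
\end{proposition}
\begin{proof}
\emph{Step 1: Passing to the next scale.} Let $\lambda\ge H\tau$ and $\delta\coloneqq(\tau/\lambda)^{1/(2p)}$, so that $\tau\delta^{1-2p}=\delta\lambda$. We claim that for $H$ large and $0\le t\le1/2-\delta^{1/2}$,
\begin{equation}\label{step}
M(\one_{A_t};Q_\lambda)\le\varepsilon_0\quad\Longrightarrow\quad M(\one_{A_{t+\delta^{1/2}}};Q_{2\lambda})\le\varepsilon_0.
\end{equation}
Let $T$ be given by Lemma~\ref{decay}. Let $N$, $C$ and $\varepsilon_1$ be given by Proposition~\ref{morrey} for the ratio $2T$. Choose $N'$ with $2^{n-N'}C\le1/4$, and put $N''\coloneqq N+N'$. For $H$ large we have $\delta\le\min\{\varepsilon_1,1/T\}$.

Let $t+N''\delta\le s\le1/2$. Proposition~\ref{morrey} at scale $2\lambda$ gives
\[
M_s(Q_{2\lambda})\le CM_{s-N\delta}(Q_{\lambda/T})+\tfrac14M_{s-N\delta}(Q_{2\lambda}).
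\]
Since $A_{t'}\subset A_t$ for $t'\ge t$, we can apply Lemma~\ref{decay} $N'$ times. Followed by Lemma~\ref{comp}, this gives
\[
M_{s-N\delta}(Q_{\lambda/T})\le2^{-N'}M_{s-N''\delta}(Q_{\lambda/T})\le2^{n-N'}M_{s-N''\delta}(Q_{2\lambda}).
\]
Therefore $M_s(Q_{2\lambda})\le\frac12M_{s-N''\delta}(Q_{2\lambda})$.

Let $\ell\coloneqq\lfloor\delta^{-1/3}\rfloor$. For $H$ large we have $(\ell N''+1)\delta\le\delta^{1/2}$ and $2^{-\ell}\delta^{-p}\le\varepsilon_0$. Iterating $\ell$ times, we get $M_s(Q_{2\lambda})\le2^{-\ell}$ for $s=t+\ell N''\delta$. Since $F_s\ge\delta^p$ on $A_{s+\delta}\supset A_{t+\delta^{1/2}}$, the claim \eqref{step} follows.

\emph{Step 2: Conclusion.} Increase $H$ so that $\sum_{m\ge0}(2^mH)^{-1/(4p)}\le1/2$. Starting from $t=0$ and applying \eqref{step} with $\lambda=2^mH\tau$, we obtain
\[
M(\one_{A_{1/2}};Q_{2^mH\tau})\le\varepsilon_0\qquad\text{for all }m\ge0.
\]
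The bodies $Q_{2^mH\tau}$ shrink to the origin. So the averages of $\one_{A_{1/2}}$ over their translates converge to $\one_{A_{1/2}}$ in $L^1(\R^n)$. As $\varepsilon_0<1$, the set $A_{1/2}=\{u>1/2\}\cap Q_\tau$ is null.
\end{proof}

\section{Expansion of positivity}\label{sec5}

Proposition~\ref{degiorgi} needs small density in every small cell, and not only on average. The mollifier provides this.

\begin{lemma}\label{positivity}
There are $\gamma,d\in(0,1/4)$, depending only on the data, with the following property. Suppose that $0\le u\le1$ in $\R^n$ and $-\gamma\tau\le\LL u\le\gamma\tau$ in the interior of $Q_{\gamma\tau}$. Then either $u\ge d/2$ a.e.\ in $Q_\tau$, or $u\le1-d/2$ a.e.\ in $Q_\tau$.
\end{lemma}
\begin{proof}
\emph{Step 1: An alternative.} Let $\lambda\coloneqq H\tau$, with $H$ from Proposition~\ref{degiorgi}, and let $Z_i$ and $S_i$ be taken at scale $\lambda$. Let $N$ and $\kappa$ be given by Corollary~\ref{overlap} for $T=4^pH$. By \eqref{scale}, $4Q_\tau\subset Q_{\lambda/T}$. Replacing $u$ by $1-u$ if necessary, we may assume that
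\begin{equation}\label{alt}
\PP\big(u(y+S_N)\ge1/2\big)\ge\kappa\qquad\text{for all }y\in4Q_\tau.
\end{equation}
Put $\gamma'\coloneqq\min\{2^{-p},\kappa/(2N)\}$. Then $Q_{\gamma'\tau}\supset2Q_\lambda$, so \eqref{ident} and \eqref{upper} give $\PP(Z\notin Q_{\gamma'\tau})\le\gamma'$. Hence, with probability at least $1-\kappa/2$, all of $Z_1,\dots,Z_N$ lie in $Q_{\gamma'\tau}$.

\emph{Step 2: Small density in every cell.} Let $d\in(0,1/4)$ be fixed below, and set
\[
\gamma\coloneqq\min\{(2N+8)^{-p}\gamma',\,d^{p-1}\},\qquad U\coloneqq(2N+3)Q_{\gamma'\tau},\qquad v\coloneqq-\log(u+d).
\]
By \eqref{scale}, $U+4Q_\lambda$ lies in the interior of $Q_{\gamma\tau}$. Also $\gamma\tau\le\lambda d^{p-1}$. So Lemma~\ref{log} applies at every point of $U$.

Let $x\in3Q_\tau$, and let $\mathcal A$ be the event of Theorem~\ref{pot}. By \eqref{potloc},
\[
\E\Big[\one_{\mathcal A}\int_{x+Q_\lambda}\big(v(y)-v(y+S_N)\big)_+^p\,dy\Big]\le cN^p|Q_\lambda|,
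\]
where $c$ does not depend on $d$. By Step~1, $\PP(\mathcal A)\ge1-\kappa/2$. Let $y\in x+Q_\lambda$ with $u(y)<d$. By \eqref{alt}, with probability at least $\kappa/2$ the event $\mathcal A$ occurs and $v(y)-v(y+S_N)\ge\log\frac1{4d}$. Therefore
\[
\big|\{u<d\}\cap(x+Q_\lambda)\big|\le\frac{cN^p}{\kappa\,(\log\frac1{4d})^p}\,|Q_\lambda|.
\]
We fix $d$ so small that the right-hand side is at most $\varepsilon_0|Q_\lambda|$.

\emph{Step 3: The lower bound.} The function $\tilde u\coloneqq1-u/d$ satisfies $\tilde u\le1$ in $\R^n$, and $\LL\tilde u\le\gamma\tau d^{1-p}\le\tau$ in the interior of $2Q_\tau$. If $x+Q_\lambda$ meets $2Q_\tau$, then $x\in3Q_\tau$. So Step~2 verifies the hypothesis of Proposition~\ref{degiorgi} for $\tilde u$. We conclude that $\tilde u\le1/2$, that is, $u\ge d/2$, a.e.\ in $Q_\tau$.
\end{proof}

\subsection{The intrinsic H\"older estimate}
\begin{proof}[Proof of Theorem~\ref{thm.hol}]
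After a translation and division by a constant, we may assume that $x_0=0$, $\osc_{\R^n}u\le1$ and $|f|\le\lambda$. Let $\omega\coloneqq1-d/2\ge1/2$ and $\lambda_k\coloneqq R^k\lambda$, where $R\ge2^p$ will be chosen depending only on the data. It suffices to prove that
\begin{equation}\label{oscind}
\osc_{Q_{\lambda_k}}u\le\omega^k\qquad\text{for all }k\ge0,
\end{equation}
since \eqref{holder} then follows with $\alpha=\log(1/\omega)/\log R$.

The case $k=0$ is clear. Assume \eqref{oscind} up to $k$, and set
\[
u_k\coloneqq\omega^{-k}\Big(u-\inf_{Q_{\lambda_k}}u\Big),\qquad \bar u\coloneqq\min\{(u_k)_+,1\}.
\]
After a change on a null set, we have $\bar u=u_k$ in $Q_{\lambda_k}$, $|u_k|\le2^{k-j}$ in $Q_{\lambda_j}$ for $0\le j\le k$, and $|u_k|\le2^k$ in $\R^n$. Moreover, $|\LL u_k|\le2^{k(p-1)}\lambda\le\lambda_k$ in $\Omega$.

Let $y\in\frac12Q_{\lambda_k}$ and $j\le k$. If $y+z\notin Q_{\lambda_j}$, then $z\notin\frac12Q_{\lambda_j}$. By \eqref{upper}, the set of such $z$ has $\nu^*$-measure at most $c\lambda_j$. Hence
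\[
\int_{\{y+z\notin Q_{\lambda_k}\}}\big(1+|u_k(y+z)|\big)^{p-1}\,\nu^*(dz)\le c\sum_{j=0}^k2^{(k-j)(p-1)}\lambda_j\le c\lambda_k,
\]
with $c$ independent of $R\ge2^p$. By \eqref{sym}, for test functions $\zeta\ge0$ supported in $\frac12Q_{\lambda_k}$, this gives
\[
|\mathcal E(\bar u,\zeta)-\mathcal E(u_k,\zeta)|\le c\lambda_k\int\zeta\,dy.
\]
Thus $-c_*\lambda_k\le\LL\bar u\le c_*\lambda_k$ in the interior of $\frac12Q_{\lambda_k}\supset Q_{2^p\lambda_k}$, where $c_*$ depends only on the data.

Choose $R\coloneqq\gamma^{-1}\max\{c_*,2^p\}$. Then Lemma~\ref{positivity} applies to $\bar u$ with $\tau=\lambda_{k+1}$, and it gives $\osc_{Q_{\lambda_{k+1}}}\bar u\le\omega$. This is \eqref{oscind} for $k+1$.
\end{proof}

\subsection{Continuity and the Liouville property}\label{last}
\begin{proof}[Proof of Theorem~\ref{thm.cont}]
Assume \eqref{nondeg}. For each $x_0\in\Omega$ we have $x_0+Q_\lambda\subset\Omega$ when $\lambda$ is large. By \eqref{holder}, the essential oscillation of $u$ on small neighborhoods of $x_0$ tends to zero. So $u$ has a continuous representative in $\Omega$.

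Conversely, suppose that $\nu(\{\xi\cdot z\ne0\})<\infty$ for some $\xi\ne0$. The same then holds for $\nu^*$. Fix $x_0\in\Omega$, and let $u$ be the indicator function of $\{x:\xi\cdot(x-x_0)>0\}$. Then $u(x)=u(x+z)$ whenever $\xi\cdot z=0$. Hence $u\in\mathbb W(\Omega)$, and
\[
f(x)\coloneqq\int J\big(u(x)-u(x+z)\big)\,\mu(x,dz)
\]
is bounded. By \eqref{sym}, $u$ is a bounded weak solution to \eqref{main}. It has no representative that is continuous at $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.liou}]
Let $\lambda\to0$ in \eqref{holder}, with $f=0$ and $\lambda'$ fixed. Then $u$ is constant on each $Q_{\lambda'}$, and these sets exhaust $\R^n$.
\end{proof}

\end{document}
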